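\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{On common solutions of the Rashevskii equation\\ and the dual equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Rashevskii equation for gonometric families of plane curves is integrated jointly with Cartan's dual equation, which solves a problem of Dryuma. Up to conformal maps, the solutions with degenerate angle metric are the circles tangent to a front. Those with nondegenerate metric are obtained from two Abel equations by conformal welding. They are classified by two arbitrary real functions of one variable, or by one holomorphic function. All solutions of the Rashevskii equation that are trigonometric polynomials in the angle are also found.
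\end{abstract}

\section{Gonometric families and their duals}

Consider a two-parameter family of oriented plane curves, with one curve through each line element $(x,y,\phi)$ of an open set. All functions are smooth, and everything is local unless stated otherwise. If $K(x,y,\phi)$ is the curvature, the family satisfies
\[
y''=\Phi(x,y,y')=(1+y'^2)^{3/2}K(x,y,\arctan y').
\]
We write $z=x+iy$ and
\[
X=\cos\phi\,\partial_x+\sin\phi\,\partial_y+K\partial_\phi,\qquad
Y=-\sin\phi\,\partial_x+\cos\phi\,\partial_y .
\]

Let $N$ be the surface of parameters $(\xi,\eta)$. The members through a fixed point of the plane form a curve in $N$, which we call a \emph{pencil}. The family is \emph{gonometric} if $N$ carries a quadratic form $G$, the \emph{angle metric}, such that $d\phi^2=G$ along every pencil. Rashevskii's condition for this is (see \cite{Kagan,D})
\begin{equation}\label{R}
(4K-2Y+X\partial_\phi)\,XK=0 .
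\end{equation}

The pencils satisfy the dual ODE $\eta''=f(\xi,\eta,\eta')$. By Cartan's theorem \cite{Cartan} (see also \cite{Ddual}), $f$ is a polynomial of degree at most three in $\eta'$ if and only if $\Phi(x,y,p)$ satisfies the \emph{dual equation}
\begin{equation}\label{C}
\frac{d^2}{dx^2}\Phi_{pp}-\Phi_p\frac{d}{dx}\Phi_{pp}-4\frac{d}{dx}\Phi_{yp}
+4\Phi_p\Phi_{yp}-3\Phi_y\Phi_{pp}+6\Phi_{yy}=0,
\end{equation}
where $d/dx=\partial_x+p\partial_y+\Phi\partial_p$. Equivalently, $\dot\xi\ddot\eta-\dot\eta\ddot\xi$ is a cubic form in $\dot\xi,\dot\eta$ along the pencils. This property does not depend on the choice of parameters, real or complex conjugate. By their geometric meaning, both (\ref{R}) and (\ref{C}) are invariant under conformal maps of the plane.

Dryuma \cite{D} integrated the abridged equation $XK=0$, which describes families of circles (see also \cite{Dcyc}). He found particular solutions of (\ref{R}) of first degree in $\cos\phi,\sin\phi$, and posed the problem of finding the common solutions of (\ref{R}) and (\ref{C}). His examples of these are the geodesics of metrics of constant curvature and
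\begin{equation}\label{old}
K=\frac{1+\sin\phi}{x},\qquad K=\frac{2(1+\sin\phi)}{3x}.
\end{equation}
He also reduced the ansatz $K=K_1(x)\sin\phi+K_0(x)$ to a system of ODEs. We know of no later work on the problem.

Our aim is to replace these examples by complete descriptions. Theorem~\ref{trig} gives all solutions of (\ref{R}) with a finite Fourier series in $\phi$. Theorem~\ref{main}, the main result, gives the general solution of the joint system (\ref{R}), (\ref{C}), with no ansatz, together with a complete invariant in the nondegenerate case. We do not integrate (\ref{R}) alone in full generality.

\section{The method of solution}

\subsection{A moving frame}

Put $H=Y+K_\phi\partial_\phi$. The coframe dual to $X,H,\partial_\phi$ is $\sigma,\omega,\psi$, where
\[
\sigma+i\omega=e^{-i\phi}dz,\qquad \psi=d\phi-K\sigma-K_\phi\,\omega .
\]
Define
\[
b=XK_\phi+K^2-YK,\qquad c=K+K_{\phi\phi}.
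\]
This coframe is known in the theory of thermostat flows, where $b$ is called the thermostat curvature \cite{EM}. From $d\sigma=d\phi\wedge\omega$ and $d\omega=\sigma\wedge d\phi$ we obtain
\begin{equation}\label{str}
d\omega=\sigma\wedge(\psi+K_\phi\omega),\qquad
d\psi=-(b\sigma+c\psi)\wedge\omega,\qquad
b_\phi=Xc+K_\phi c .
\end{equation}
The last relation is $d^2\psi=0$.

\begin{lem}\label{frame}
Equation (\ref{R}) is the same as
\begin{equation}\label{Rb}
Xb+2K_\phi b=0 .
\end{equation}
It holds if and only if the family is gonometric, and then $G=\psi^2+b\,\omega^2$.
\end{lem}

\begin{proof}
The relations $[\partial_\phi,X]=H$ and $[X,Y]=-KX+(K^2-YK)\partial_\phi$ give
\begin{align*}
X\partial_\phi XK&=XXK_\phi+XYK+2K_\phi XK_\phi,\\
-2YXK&=-2XYK-2KXK+2(K^2-YK)K_\phi .
\end{align*}
Their sum with $4KXK$ is $Xb+2K_\phi b$.

An angle metric is a form $G=\psi^2+2m\psi\omega+\tilde b\omega^2$ with $L_XG=0$. By (\ref{str}), $L_X\omega=\psi+K_\phi\omega$ and $L_X\psi=-b\omega$. The coefficients of $\psi^2$, $\psi\omega$, $\omega^2$ in $L_XG=0$ give in turn $m=0$, $\tilde b=b$ and (\ref{Rb}).
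\end{proof}

Thus $G$ is definite, indefinite or degenerate according as $b>0$, $b<0$ or $b=0$.

\subsection{Factorization}

In Section 4 the joint system becomes a zero curvature condition for vector fields in a complex variable $\zeta$. We solve it by the Gauss decomposition method of Leznov and Saveliev \cite{LS,GS}. Saveliev \cite{Sav} noted that this method covers systems of higher grading for the Witt algebra. Its use with holomorphic data is familiar from \cite{DPW}. The Gauss decomposition is realized here by conformal welding, as in \cite{Kir,DP}. We include a proof of the classical fact that we need, with parameters.

Let $\mathcal G$ be the group, under composition, of germs at $t=0$ of smooth families $g(t,\zeta)$, $t\in\mathbb R^2$, that are holomorphic in an annulus around $|\zeta|=1$ and satisfy $g(0,\zeta)=\zeta$. The subgroup $\mathcal G_+$ consists of the maps that extend holomorphically inside the circle and vanish at $0$. The subgroup $\mathcal G_-$ consists of those that extend outside and are $O(\zeta)$ at infinity.

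\begin{lem}\label{weld}
For each $g\in\mathcal G$ there are $f_\pm\in\mathcal G_\pm$ with $f_+=f_-\circ g$. They are unique up to a common factor $\kappa(t)$.
\end{lem}

\begin{proof}
By Liouville's theorem $\mathcal G_+\cap\mathcal G_-$ consists of linear maps. This gives uniqueness. For existence put
\[
(Tm)(\zeta)=\frac1{2\pi i}\oint_{|\tau|=1}
\Bigl(\frac{g'(\tau)}{g(\tau)-g(\zeta)}-\frac1{\tau-\zeta}\Bigr)m(\tau)\,d\tau .
\]
The kernel is holomorphic for $\tau,\zeta$ in a fixed annulus, is smooth in $t$, and vanishes at $t=0$. Let $\pi$ be the projection of $L^2(S^1)$ onto the negative powers of $\zeta$. For small $t$ the series
\[
m=-\sum_{j\ge0}(\pi T)^j\pi g
\]
converges and is smooth in $t$. Since $m=\pi(Tm-g)$, it is holomorphic in a fixed region $|\zeta|>1-\varepsilon$ and vanishes at infinity. The function
\[
h(\zeta)=\zeta-\frac1{2\pi i}\oint_{|\tau|=1}\frac{m(\tau)g'(\tau)\,d\tau}{g(\tau)-\zeta}
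\]
is holomorphic outside $g(S^1)$, and $h\circ g=g+m-Tm$ just outside $S^1$. The right side has no negative powers. Removing its constant term gives $f_+\in\mathcal G_+$. Then $f_-=f_+\circ g^{-1}$ continues outwards as $h$ minus a constant, so $f_-\in\mathcal G_-$.
\end{proof}

For $g\in\mathcal G$ put $\delta g=(d_tg)\circ g^{-1}$. Then
\begin{equation}\label{chain}
\delta(f\circ g)=\delta f+f_*\delta g,\qquad f_*w=(f'w)\circ f^{-1}.
\end{equation}
If $f\in\mathcal G_+$, then $\delta f$ is holomorphic inside the circle and is $O(\zeta)$ at $0$. Moreover $f_*$ preserves holomorphy in the punctured disc and the order at $0$. The same statements hold for $\mathcal G_-$, the exterior and $\infty$.

\section{Trigonometric solutions of the complete equation}

\begin{thm}\label{trig}
Let $K$ be a trigonometric polynomial in $\phi$, of any degree, with coefficients defined in a simply connected domain. It solves (\ref{R}) if and only if one of the following holds.
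\begin{itemize}
\item[(a)] $K=\chi_x\cos\phi+\chi_y\sin\phi$ with an arbitrary function $\chi(x,y)$.
\item[(b)] $K=U_y\cos\phi-U_x\sin\phi+\lambda e^U$, where $U(x,y)$, $\lambda(x,y)$ and a constant $C$ satisfy
\begin{equation}\label{Ul}
\Delta U=(\tfrac32\lambda^2-C)e^{2U},\qquad (e^{-2U}\lambda_z)_z=0 .
\end{equation}
\end{itemize}
For constant $\lambda$, (\ref{Ul}) is the Liouville equation. Otherwise the critical points of $\lambda$ are isolated, and near any other point there is a conformal coordinate in which
\begin{equation}\label{quartic}
K=\lambda\sqrt{\Pi(\lambda)}-\tfrac12\Pi'(\lambda)\sin\phi,\qquad
x=\int\frac{d\lambda}{\Pi(\lambda)},
\end{equation}
where $\Pi=\frac14\lambda^4-C\lambda^2+C_1\lambda+C_0>0$ and the constants are arbitrary.
\end{thm}

\begin{proof}
Let $K_ne^{in\phi}$ be the top term of $K$. The part of (\ref{Rb}) without $x,y$-derivatives is $K(Kc)_\phi+2KK_\phi c$. If $n\ge2$, the rest has degree at most $2n+1<3n$. The coefficient of $e^{3in\phi}$ is then $4in(1-n^2)K_n^3$, so $K_n=0$.

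Hence $K=\theta(\mathbf n)+W$, where $\theta=\theta_1dz+\bar\theta_1d\bar z$ and $W$ are a form and a function on the plane, and $\mathbf t,\mathbf n$ denote the unit tangent and normal. With $\tau=dW-W\theta$ and $S=\frac32W^2-\operatorname{div}\theta$ we find
\begin{align*}
b&=W^2-\operatorname{div}\theta-\tau(\mathbf n),\\
Xb+2K_\phi b&=(dS-2S\theta)(\mathbf t)-(\nabla_{\mathbf t}\tau)(\mathbf n)
+\theta(\mathbf n)\tau(\mathbf t)+2\theta(\mathbf t)\tau(\mathbf n).
\end{align*}
The harmonics of orders $0,1,2$ give
\[
W\,d\theta=0,\qquad dS=2S\theta,\qquad (\partial_z-3\theta_1)(\partial_z-\theta_1)W=0 .
\]
The second equation implies $S\,d\theta=0$. The third and its conjugate express all first derivatives of $(W,W_z,W_{\bar z},W_{z\bar z})$ linearly through this vector. Hence each of $S,W$ vanishes identically once it vanishes on an open set.

If $d\theta\not\equiv0$, we get $S=W=0$. Then $\operatorname{div}\theta=0$, which is (a). Otherwise put $\theta=dU$ and $W=\lambda e^U$. The equations become (\ref{Ul}).

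By (\ref{Ul}) the vector field $2e^{-2U}\lambda_{\bar z}\partial_z$ is holomorphic. If $\lambda$ is not constant, its zeros are isolated, and elsewhere we can make it equal to $\partial_z$. The form (b) is preserved, since it says that $\lambda$ is the geodesic curvature in the metric $e^{2U}|dz|^2$. Now $\lambda_y=0$ and $\lambda_x=e^{2U}=\Pi(\lambda)$ for some function $\Pi$. Then $U_x=\frac12\Pi'$, and (\ref{Ul}) reduces to $\Pi''=3\lambda^2-2C$.
\end{proof}

\section{Connection with the dual equation}

\subsection{The general solution}

A \emph{front} is an immersed curve of line elements $(Z_0(\xi),\vartheta(\xi))$ with $Z_0'=\ell(\xi)e^{i\vartheta}$ and $\ell$ real. Regular curves and curves with ordinary cusps are fronts. So is a single point with all its directions. In that case a M\"obius map turns the tangent circles into straight lines.

We also need two kinds of data. Each comes with an oriented contour $\Gamma$ and an involution $\iota$.
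\begin{itemize}
\item[I.] The variables $u,v$ are real, and $\mu(u),\nu(v)$ are germs at $0$ of smooth real functions. The contour $\Gamma$ is the imaginary axis, directed upwards, and $\iota(\zeta)=\bar\zeta$.
\item[II.] The variable $u$ is complex and $v=\bar u$. The germ $\mu(u)$ is holomorphic and $\nu(v)=-\overline{\mu(u)}$. The contour $\Gamma$ is the unit circle, directed counterclockwise, and $\iota(\zeta)=-1/\bar\zeta$.
\end{itemize}
Solve the two Abel equations
\begin{equation}\label{abel}
\frac{dA}{du}=A^2+\mu(u)A^3,\qquad \frac{dB}{dv}=1+\frac{\nu(v)}{B},\qquad A|_{u=0}=B|_{v=0}=Z .
\end{equation}
As functions of $Z$, they satisfy $A\in\mathcal G_+$, $A'(0)=1$ and $B\in\mathcal G_-$, $B'(\infty)=1$. Lemma~\ref{weld} with $g=A\circ B^{-1}$ defines a unique function
\begin{equation}\label{F}
F(u,v,Z)=f_-\circ A=f_+\circ B,\qquad f_+'(0)f_-'(\infty)=1 .
\end{equation}
The \emph{model family} consists of the curves $F(u,v,Z)\in\Gamma$ near $Z=i$, that is,
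\begin{equation}\label{model}
\Re F(u,v,Z)=0\quad\text{(type I)},\qquad |F(u,\bar u,Z)|=1\quad\text{(type II)} .
\end{equation}
We mark the line element of $\Gamma$ at $i$. Two families with marked elements are \emph{equivalent} if a local biholomorphic map of the plane matches the marked elements and the oriented curves near them.

\begin{thm}\label{main}
Let $K$ be a common solution of (\ref{R}) and (\ref{C}) near a marked line element $e$.
\begin{itemize}
\item[(i)] If $b\equiv0$ near $e$, the family is a conformal image of the circles tangent to a front.
\item[(ii)] If $b(e)<0$, the family is equivalent to the model of type I for exactly one pair $\mu,\nu$.
\item[(iii)] If $b(e)>0$, the family is equivalent to the model of type II for exactly one $\mu$.
\end{itemize}
Conversely, every front and all data of type I or II give common solutions, with $b\equiv0$, $b<0$ and $b>0$ respectively. For a front, the osculating circles and the points of tangency are omitted.
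\end{thm}

The three cases cover all line elements outside the boundary of the set $\{b\ne0\}$, hence an open dense set. The next three subsections contain the proof.

\subsection{Degenerate metric}

Let $b\equiv0$. Then $L_X\psi=0$, so $\psi$ is a form on $N$. Choose the parameters so that $\psi=w(\xi,\eta)\,d\xi$ with $w>0$, and put $p=\eta_\phi/\xi_\phi$. The contact form $\omega$ annihilates $X$ and $\partial_\phi$. Hence $\omega=j\,(d\eta-p\,d\xi)$ with $j\neq0$, and $\xi,\eta,p$ are coordinates. In them
\[
w\,\partial_\phi=\mathcal D=\partial_\xi+p\,\partial_\eta+f\partial_p .
\]
Since $L_{\mathcal D}\omega=-w\sigma$, the form $dz$ is a multiple of
\[
\Theta=dp-f\,d\xi+n\,(d\eta-p\,d\xi),\qquad n=\mathcal D\log|j|-iw .
\]
As $\mathcal Dz=0$, the form $L_{\mathcal D}\Theta$ is proportional to $\Theta$. This means that
\begin{equation}\label{n}
\mathcal Dn+f_\eta=n(f_p+n).
\end{equation}
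The imaginary part gives $2\Re n=\mathcal D\log w-f_p$.

By (\ref{C}), $f=f_3p^3+\dots$, and so $n=-\frac32f_3p^2+\dots$. The coefficient of $p^4$ in (\ref{n}) gives $-3f_3^2=-\frac94f_3^2$. Thus $f_3=0$, and
\[
n=n_1p+n_0,\qquad f+np=R_2p^2+R_1p+R_0,
\]
where $n_1,R_2$ are real and $\Im R_1=-w$.

The identity $\Theta\wedge d\Theta=0$ is polynomial in $p$, so it holds for complex $p$. Therefore $\Theta=0$ is a completely integrable Riccati equation. Its general solution can be written as
\[
p=\rho_0+\frac{\rho}{Z-Z_0},
\]
where $\rho_0,\rho,Z_0$ depend on $\xi,\eta$ and $Z$ is the constant of integration. Regard $Z$ as a function of $\xi,\eta,p$. Its differential is a nonzero multiple of $\Theta$, hence of $dz$. So $Z$ is a conformal coordinate on the plane.

The curve $(\xi,\eta)$ is given by $\Im p=0$. It is a circle through $Z_0$ with direction $\rho$ there. Comparing the poles at $Z=Z_0$ in $\Theta=0$ gives
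\[
dZ_0=R_2\rho\,d\xi,\qquad d\log\rho=(2R_2\rho_0+R_1)\,d\xi-n_1\,d\eta .
\]
Thus $Z_0$ and $\vartheta=\arg\rho$ depend only on $\xi$, and $Z_0'$ is a real multiple of $e^{i\vartheta}$. Where $Z_0'=0$ we have $\vartheta'=-w\ne0$. So $(Z_0,\vartheta)$ is a front, and (i) is proved.

Conversely, given a front, put $\zeta=e^{i\vartheta}/(Z-Z_0)=s+i\eta$. The tangent circles are the curves on which $\xi$ and $\eta$ are constant. For fixed $Z$ we have $\zeta_\xi=i\vartheta'\zeta+\ell\zeta^2$. Along a pencil this gives
\[
d\phi=-d\arg\zeta_Z=-(\vartheta'+2\ell\eta)\,d\xi,\qquad
\eta'=(\vartheta'+2\ell\eta)s,\qquad s'=\ell(s^2-\eta^2)-\vartheta'\eta .
\]
The factor $\vartheta'+2\ell\eta$ vanishes only for the osculating circles. Elsewhere the family is gonometric with a degenerate metric, and $\eta''$ is quadratic in $\eta'$.

\subsection{Reduction to a Pfaffian equation}

Let $u,v,\Gamma,\iota$ be of type I or II, and let $D=\zeta\partial_\zeta$. Consider the equation
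\begin{equation}\label{pf}
d\log\zeta=P\,du+Q\,dv,\qquad
P=p_0+p_1\zeta+p_2\zeta^2,\quad Q=q_0+\frac{q_1}{\zeta}+\frac{q_2}{\zeta^2},
\end{equation}
with coefficients depending on $u,v$. It is completely integrable when
\begin{equation}\label{zc}
P_v+Q\,DP=Q_u+P\,DQ .
\end{equation}
We call it \emph{admissible} if, in addition, $p_1q_1\ne0$ and it is invariant under $\iota$. For type I the invariance means that the coefficients are real. For type II it means that $q_j=(-1)^{j+1}\bar p_j$.

\begin{lem}\label{back}
Let $\zeta=F(u,v,Z)$ be a solution of an admissible equation that is holomorphic in a constant $Z$, with $F_Z\neq0$. Then the curves $F\in\Gamma$ satisfy (\ref{R}) and (\ref{C}), and $G=4p_1q_1\,du\,dv$.
\end{lem}

\begin{proof}
Put $\epsilon=1$ for type I and $\epsilon=i$ for type II. For $\zeta\in\Gamma$, the form $d\log\zeta$ and the even terms in $\zeta$ of $P\,du+Q\,dv$ take values in $\epsilon\mathbb R$. The odd terms take values in $i\epsilon\mathbb R$. Hence the pencils are regular curves, along which
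\begin{equation}\label{pencil}
p_1\zeta\,du+q_1\zeta^{-1}dv=0,\qquad\text{that is,}\qquad v'=\frac{dv}{du}=-\frac{p_1}{q_1}\zeta^2 .
\end{equation}
The direction of the curve at $Z$ is $\phi=\arg\epsilon-\arg(\log F)_Z$. Differentiating (\ref{pf}) in $Z$, we get along a pencil
\[
d\log(\log F)_Z=(p_1\zeta\,du-q_1\zeta^{-1}dv)+2(p_2\zeta^2du-q_2\zeta^{-2}dv).
\]
For both types the first bracket is imaginary and the second is real. Therefore
\[
d\phi=2ip_1\zeta\,du=-2iq_1\zeta^{-1}dv,\qquad d\phi^2=4p_1q_1\,du\,dv .
\]
Since $d\phi\ne0$, the curves fill an open set of line elements, and the family is gonometric. Finally, (\ref{pf}) and (\ref{pencil}) give
\[
\frac{v''}{v'}=(\partial_u+v'\partial_v)\log\frac{p_1}{q_1}
+2(p_0+p_2\zeta^2)+2v'(q_0+q_2\zeta^{-2}).
\]
By (\ref{pencil}) the right side has degree at most one in $v'$. Hence (\ref{C}) holds.
\end{proof}

\begin{lem}\label{forth}
A common solution with $b(e)\ne0$ is equivalent to a family $F\in\Gamma$, where $F\in\mathcal G$ solves an admissible equation. The type is I if $b<0$ and II if $b>0$.
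\end{lem}

\begin{proof}
Let $\gamma=\sqrt{-b}$ be the root in $\mathbb R_+$ or $i\mathbb R_+$. By (\ref{Rb}), $X\gamma=-K_\phi\gamma$. Put
\[
\alpha_\pm=\psi\pm\gamma\omega,\qquad k=-c/\gamma,\qquad
\varpi=\gamma\sigma+k\psi-\gamma_\phi\omega .
\]
Then $G=\alpha_+\alpha_-$, and (\ref{str}) gives
\begin{equation}\label{al}
d\alpha_\pm=\pm\varpi\wedge\alpha_\pm,\qquad Xk=2\gamma_\phi .
\end{equation}

Take null coordinates on $N$ if $b<0$ and isothermal coordinates if $b>0$, centred at the curve through $e$. Order them so that $\alpha_+$ is a multiple of $du$ and $\alpha_-$ is a multiple of $dv$. Changing signs, or rotating $u$, we make both multipliers positive at $e$. Then
\[
G=r^2du\,dv,\qquad \alpha_+=-ir\zeta\,du,\qquad \alpha_-=ir\zeta^{-1}dv,
\]
where $r(u,v)>0$, $\zeta\in\Gamma$ and $\zeta(e)=i$. By (\ref{al}), $\varpi\equiv d\log(r\zeta)$ modulo $du$ and $\varpi\equiv d\log(\zeta/r)$ modulo $dv$. Hence
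\begin{equation}\label{vp}
\varpi=d\log\zeta-(\log r)_u\,du+(\log r)_v\,dv .
\end{equation}
In particular $X\zeta=\gamma\zeta$. So $u,v,\zeta$ are coordinates, $\zeta$ runs along $\Gamma$ in the positive direction, $X=\gamma D$, and $Dk=2\gamma_\phi/\gamma$.

Since $\alpha_\pm(\partial_\phi)=1$, we have $u_\phi=i/(r\zeta)$, and $v'=-\zeta^2$ along the pencils. Evaluating (\ref{vp}) on $\partial_\phi$ gives the dual ODE
\[
v''=2v'\bigl[(\log r)_u-(\log r)_v\,v'-ir\zeta k\bigr].
\]
It is cubic if and only if
\begin{equation}\label{k}
k=k_{-3}\zeta^{-3}+k_{-1}\zeta^{-1}+k_1\zeta+k_3\zeta^3,\qquad k_j=k_j(u,v).
\end{equation}

The definition of $\varpi$ and (\ref{vp}) give
\begin{equation}\label{dz}
\gamma e^{-i\phi}dz=\varpi-k\psi+(\tfrac12Dk+i)\gamma\omega=d\log\zeta-P\,du-Q\,dv,
\end{equation}
where
\[
P=(\log r)_u-\frac{ir\zeta}{2}\Bigl(k-\frac12Dk-i\Bigr),\qquad
Q=-(\log r)_v+\frac{ir}{2\zeta}\Bigl(k+\frac12Dk+i\Bigr).
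\]
The form (\ref{dz}) is a multiple of $dz$, so (\ref{zc}) holds on an arc of $\Gamma$. By (\ref{k}) it is an identity of Laurent polynomials. The powers $\zeta^{\pm6}$ occur only in $Q\,DP-P\,DQ$, with coefficients $-\frac58r^2k_{\pm3}^2$. Hence $k_{\pm3}=0$, and
\begin{align*}
P&=(\log r)_u-\tfrac34irk_{-1}-\tfrac12r\zeta-\tfrac14irk_1\zeta^2,\\
Q&=-(\log r)_v+\tfrac34irk_1-\tfrac12r\zeta^{-1}+\tfrac14irk_{-1}\zeta^{-2}.
\end{align*}
If $b<0$, then $k$ is real on $\Gamma$, so $k_{\pm1}$ are imaginary. If $b>0$, then $k$ is imaginary on $\Gamma$, so $k_{-1}=-\bar k_1$. In both cases the equation is admissible.

Let $F\in\mathcal G$ be its solution with $F(0,0,Z)=Z$. Define $Z$ as a function of the line element by $\zeta=F(u,v,Z)$. By (\ref{dz}), $dZ$ is a nonzero multiple of $dz$. So $Z$ is a conformal coordinate, and in it the curves are $F\in\Gamma$.
\end{proof}

\begin{rem}
The proof shows that a solution of (\ref{R}) with $b\ne0$ satisfies (\ref{C}) exactly when $D^2k=k$. Now $\gamma k=-c$ and $\gamma D^2k=X(b_\phi/b)=-2K_{\phi\phi}-Hb/b$. So, where $b\neq0$, the joint system is
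\begin{equation}\label{joint}
Xb=-2K_\phi b,\qquad Hb=(K-K_{\phi\phi})\,b .
\end{equation}
\end{rem}

\subsection{Integration of the Pfaffian equation}

Whenever $F=f_-\circ A=f_+\circ B$, formula (\ref{chain}) gives
\begin{equation}\label{two}
\delta F=\delta f_-+(f_-)_*\delta A=\delta f_++(f_+)_*\delta B .
\end{equation}

\emph{Every model is a solution.} Let $F$ be given by (\ref{abel}) and (\ref{F}). By the last expression in (\ref{two}), the $du$-component of $\delta F$ is holomorphic inside the circle and vanishes at $0$. By the middle expression, it is holomorphic outside and is $O(\zeta^3)$. In the same way the $dv$-component is holomorphic in $\mathbb C\setminus\{0\}$, is $O(\zeta)$ at infinity, and has at most a simple pole at $0$. So $F$ solves an equation (\ref{pf}). This equation is completely integrable because $Z$ is arbitrary. At $u=v=0$ the maps $f_\pm$ are the identity, so $p_1=q_1=1$ there.

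For type I the maps $A,B$ commute with $\iota$. For type II we have $B=\iota A\iota$, and conjugation by $\iota$ interchanges $\mathcal G_+$ and $\mathcal G_-$. In both cases the normalization in (\ref{F}) is preserved, so $\iota F\iota=F$ by uniqueness. Thus the equation is admissible and Lemma~\ref{back} applies. The sign of $b$ follows from the signature of $G$.

\emph{Every solution with $b\ne0$ is a model.} Take $F$ from Lemma~\ref{forth}. Lemma~\ref{weld}, applied to $F$ and to $F^{-1}$, gives unique factorizations
\[
F=f_-\circ A=f_+\circ B,\qquad A,f_+\in\mathcal G_+,\quad B,f_-\in\mathcal G_-,\quad A'(0)=B'(\infty)=1 .
\]
The form $\delta A$ is holomorphic inside the circle and is $O(\zeta^2)$ at $0$. By (\ref{two}) it extends outside, where its $du$-component is $O(\zeta^3)$ and its $dv$-component is $O(\zeta)$. Likewise $\delta B$ is bounded outside and extends inside. There its $du$-component vanishes at $0$, and its $dv$-component has at most a simple pole at $0$. Hence
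\[
\delta A=(\mu_1\zeta^2+\mu_2\zeta^3)\,du,\qquad \delta B=(\nu_1+\nu_2\zeta^{-1})\,dv .
\]
Thus $A$ and $\mu_j$ depend only on $u$, holomorphically for type II, while $B$ and $\nu_j$ depend only on $v$. At the origin $\mu_1=p_1\ne0$ and $\nu_1=q_1\ne0$.

We have $\iota F\iota=F$. By uniqueness of the factorizations, $\mu_j,\nu_j$ are real for type I, and $B=\iota A\iota$ for type II. So $\int_0^u\mu_1\,du$ and $\int_0^v\nu_1\,dv$ are new variables of the same type. In them $A$ and $B$ satisfy (\ref{abel}).

By Lemma~\ref{weld}, $F$ differs from the function (\ref{F}) by a factor $\kappa(u,v)$. Both functions commute with $\iota$, so $\kappa$ is real for type I and $|\kappa|=1$ for type II. Such a factor does not change the curves (\ref{model}).

\emph{The data are unique.} Let the models $F$ and $\tilde F$ be equivalent by a map $\tilde Z(Z)$. The map preserves the angle metric, so by Lemma~\ref{back} either $\tilde u=\tilde u(u)$ and $\tilde v=\tilde v(v)$, or $u$ and $v$ are interchanged. By (\ref{pencil}), $\tilde\zeta=\kappa(u,v)\zeta$ in the first case and $\tilde\zeta=\kappa(u,v)/\zeta$ in the second. The second case reverses the orientation of the curves and is excluded. The marked elements give $\kappa(0,0)=1$.

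The identity $\tilde F(\tilde u,\tilde v,\tilde Z)=\kappa F(u,v,Z)$ holds along each curve, hence for all $Z$ by holomorphy. At $u=v=0$ it gives $\tilde Z=Z$. The factor $\kappa$ can be absorbed in $f_\pm$, so $\tilde A=A$ and $\tilde B=B$. Comparing the equations (\ref{abel}), we get $\tilde u=u$, $\tilde v=v$, $\tilde\mu=\mu$ and $\tilde\nu=\nu$. Theorem~\ref{main} is proved.\qed

\subsection{Examples}

\begin{exa}
For $\mu=\nu=0$ all the maps in (\ref{F}) are M\"obius maps. Type I gives the geodesics of the hyperbolic plane, and type II gives the great circles of the sphere. The first solution (\ref{old}) is case (i), with the line $x=0$ as the front.
\end{exa}

\begin{exa}
Take type I with $\nu=0$ and arbitrary $\mu$. Then $B=Z+v$, and up to a real factor $F=A(u,Z)-A(u,-v)$. So every real Abel equation $A'=A^2+\mu(u)A^3$ gives a common solution with general integral $\Re A(u,Z)=s$ and parameters $u,s$.

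An elementary solution of this kind comes from Lemma~\ref{back} with
\[
F=(Z+u)^{-1/2}-s,\qquad s=(u+v)^{-1/2}.
\]
Indeed, $F_u=-\frac12\bigl((F+s)^3-s^3\bigr)$ and $F_v=\frac12s^3$. The curves are the cardioids with a given directed axis, and $G=-3\,du\,dv/(u+v)^2$. When the axis is the line $x=0$, we have
\[
K=\frac{3}{4x}\Bigl(\sin\phi+\sin\frac\phi3\Bigr),\qquad b=-\frac{\cos^2(\phi/3)}{x^2}.
\]
\end{exa}

\begin{exa}
For the solutions (\ref{quartic}) one finds
\[
b=\Pi\bigl(C-\tfrac12\lambda^2+\sqrt\Pi\,\sin\phi\bigr),\qquad
Hb-(K-K_{\phi\phi})b=-\tfrac12C_1\Pi^{3/2}.
\]
By (\ref{joint}) they satisfy the dual equation exactly when $C_1=0$. Together with translations in $x$, this gives a three-parameter family of solutions of the third order system of ODEs left unsolved at the end of \cite{D}. For $\Pi=\lambda^4/4$ we get $K=2(\sin\phi-1)/(3x)$, which a half-turn of the plane takes to the second solution (\ref{old}).
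\end{exa}

\begin{thebibliography}{99}

\bibitem{Kagan} V. F. Kagan, {\it Osnovy teorii poverkhnostei}, v.~2, OGIZ, Moscow, 1948.

\bibitem{D} V. Dryuma, {\it On solutions of Rashevskii equation}, arXiv:0710.2893.

\bibitem{Cartan} E. Cartan, {\it Sur les vari\'et\'es \`a connexion projective}, Bull. Soc. Math. France 52 (1924), 205--241.

\bibitem{Ddual} V. Dryuma, {\it On dual equation in theory of the second order ODE's}, arXiv:nlin/0701047.

\bibitem{Dcyc} V. Dryuma, {\it On geometry of gonometric family of cycles}, arXiv:0710.1581.

\bibitem{EM} J. Echevarr\'{\i}a Cuesta, J. Marshall Reber, {\it Thermostats without conjugate points}, arXiv:2501.01923.

\bibitem{LS} A. N. Leznov, M. V. Saveliev, {\it Group-Theoretical Methods for Integration of Nonlinear Dynamical Systems}, Birkh\"auser, Basel, 1992.

\bibitem{GS} J.-L. Gervais, M. V. Saveliev, {\it Higher grading generalisations of the Toda systems}, arXiv:hep-th/9505047.

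\bibitem{Sav} M. V. Saveliev, {\it On some integrable generalizations of the continuous Toda system}, Theoret. and Math. Phys. 108 (1996), 1003--1012.

\bibitem{DPW} J. Dorfmeister, F. Pedit, H. Wu, {\it Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.

\bibitem{Kir} A. A. Kirillov, {\it K\"ahler structures on $K$-orbits of the group of diffeomorphisms of a circle}, Funct. Anal. Appl. 21 (1987), 122--125.

\bibitem{DP} M. Dalthorp, D. Pickrell, {\it Homeomorphism of $S^1$ and factorization}, arXiv:1408.5402.

\end{thebibliography}
\end{document}
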